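# Undecidability of the Inclusion Problem for Composition and Complement of One Relation: Hypothesis Elimination without Lattice Operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is undecidable whether an inequation $s\le t$ holds for all binary relations, even if $s$ and $t$ are built from a single variable using only composition and complement. The problem is $\Sigma^0_1$-complete, and it is $\Pi^0_1$-complete on finite sets. In contrast, the equations valid for these two operations are exactly the consequences of associativity and double complement, so they are decidable. This settles a question of Hirsch and Nakamura. We then determine, for every signature that contains composition and is drawn from fourteen standard operators of the calculus of relations with transitive closure, whether its inclusion problem is decidable.

## 1. Introduction

Tarski's calculus of relations [21] combines the Boolean operations on binary relations with composition, converse and identity. Its equational theory is undecidable [22], even with one variable [13]. Composition, union and complement already suffice [10], again with one variable [15]. If composition or complement is removed from these three, the theory becomes decidable. The remaining pair, *composition and complement*, was left open by Hirsch [10] and Nakamura [15]. The October 2026 version of [15] still lists it as open, for any number of variables and for both validity and finite validity.

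A second line of work adds transitive closure and allows complement only on variables or on the identity [16, 17]. Its undecidability proofs describe an encoding by *hypotheses*, which are then moved into the inequation being tested.

These proofs use a lattice operation to say two things about one pair of points, and the universal relation $\top$ to say something about all points. Composition and complement provide neither. Every quantified point occurs in just two atoms, and no term is always empty or always full.

### Contributions

We show that hypotheses can nevertheless be eliminated in this fragment.

1. The inclusion problem for composition and complement is undecidable, even with one variable, on arbitrary and on finite sets (Theorem 5.3). Thus Tarski's theorem, stated for inequations, needs no lattice operation, constant or converse.
2. The equational theory of the same fragment is axiomatized by $(xy)z=x(yz)$ and $\overline{\overline{x}}=x$, on arbitrary and on finite sets (Theorem 6.4). Hence $s=t$ can be tested in polynomial time, although $s\le t$ cannot be tested at all.
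3. We classify the inclusion problem for all $2^{13}$ signatures with composition over the operators of [17], and give the exact degree of every undecidable case (Theorem 7.1).

We also answer Open Question 1 of [17] and fill the open entries of its complexity table (Section 7.4).

### Related Work

**Complemented semigroups.** Hirsch, Jackson and Šemrl [11] proved that representability of a finite algebra by relations under composition and complement is undecidable; see also Neuzerling [18]. There the input is an entire multiplication table. Here it is one inequation without assumptions. For comparison, inclusion for composition and its two residuals is decidable, by the relational completeness of the Lambek calculus [1].

**Counter machines.** Holding two counters in the arguments of binary predicates, subject to two-literal clauses, is a method of Aanderaa and Börger for Krom formulas; see [2]. Their formulas use one successor function in many clauses. Our syntax cannot do this directly, and Section 3 gives a replacement.

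**Hypothesis elimination.** Eliminating $h=0$ by means of $\top h\top$ goes back to Schröder and Tarski [21]. Elimination by substitution is treated in [17, Section 4.3]. Section 7 adapts the grid encoding of [5, 17], the grammar hypotheses of [16], and the insertion of loops from [17].

### Organization

Section 2 fixes notation. Section 3 encodes counter machines by hypotheses. Section 4 eliminates these hypotheses and reduces to one variable, using $\top$. Section 5 eliminates $\top$ and proves the main theorem. Section 6 treats equations, Section 7 gives the classification, and Section 8 concludes.

## 2. Preliminaries

### 2.1. Syntax and Semantics

As in [17], a *signature* is a subset $X$ of
$$\mathcal O=\{I,\ 0,\ \top,\ ;,\ +,\ \cap,\ \smile,\ *,\ -,\ \circlearrowleft,\ \mathsf d,\ \mathsf a,\ \bar I,\ \bar x\}.$$
The first nine are identity, the empty and universal relations, composition, union, intersection, converse, reflexive transitive closure and complement. We write $st$ for composition and $\bar t$ for complement. Loop, domain and antidomain are
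$$t^{\circlearrowleft}=t\cap I,\qquad t^{\mathsf d}=(t\top)\cap I,\qquad t^{\mathsf a}=\overline{t\top}\cap I.$$
The symbol $\bar I$ is the difference constant, and $\bar x$ stands for complement applied to variables only. An *$X$-term* is built from variables by the operators in $X$.

A *valuation* assigns to each variable a relation on a nonempty set $A$ of *points*. We write $\mathsf{REL}$ for the class of all valuations and $\mathsf{REL}^{\mathrm{fin}}$ for those with $A$ finite. When the valuation is fixed, we identify a term with its value.

The *inclusion problem* for $X$ asks, given $X$-terms $s$ and $t$, whether $s\le t$ (that is, $s\subseteq t$) holds in every valuation. The *equational theory* is defined likewise with $s=t$. A *Hoare hypothesis* is an equation $h=0$. An *order hypothesis* is an inequation $p\le p'$ between variables.

The *row* of $t$ at $x$ is $t[x]=\{y\mid (x,y)\in t\}$, and its *column* at $y$ is $t^\smile[y]$. A row is *constant* if it is empty or full. A relation is *total* if it has no empty row, and *surjective* if it has no empty column.

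We abbreviate $s\dagger t=\overline{\bar s\,\bar t}$. Thus $(x,y)\in s\dagger t$ iff every $z$ satisfies $(x,z)\in s$ or $(z,y)\in t$. In particular,
$$(x,y)\in\bar s\dagger t\iff s[x]\subseteq t^\smile[y],\qquad (x,y)\in s\dagger\bar t\iff s[x]\supseteq t^\smile[y].$$
The *mirror image* of a term or condition is obtained by reversing all compositions. It exchanges rows and columns.

### 2.2. Parity Valuations

A valuation is a *parity valuation* if there is an equivalence relation $E$ with exactly two classes such that each variable under consideration is $E$ or $\bar E$. Every $\{;,-\}$-term is then $E$ or $\bar E$. If we identify these with $0,1\in\mathbb Z_2$, then
$$st=s\oplus t,\qquad \bar s=s\oplus1,\qquad s\dagger t=s\oplus t\oplus1.\tag{1}$$
Consequently, neither the empty relation nor $\top$ is definable from composition and complement.

### 2.3. Counter Machines

We use deterministic two-counter machines, started with empty counters, that have one accepting and one rejecting halting instruction. We assume that the initial instruction does not halt and that the counters are emptied before acceptance.

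**Proposition 2.1** ([14, 20]; see also [2, Section 2.1]). The accepting machines and the rejecting machines form an effectively inseparable pair of r.e. sets. Hence every r.e. set that contains one of these sets and is disjoint from the other is $\Sigma^0_1$-complete.

## 3. Encoding of Counter Machines

### 3.1. Alternating Moves

Fix a machine $M$. We first turn it into a transition system whose moves alternate between the two counters.

A *configuration* is a triple $(q,i,j)$ consisting of a state and two natural numbers. A *horizontal* transition $\delta\colon q\to q'$ has a sign and changes $i$ by $\pm1$ accordingly. It is blocked if the result would be negative. It may be *guarded*, in which case it also requires $j=0$. *Vertical* transitions are defined with $i$ and $j$ exchanged.

Represent counter values $(m,m')$ by $(2m,2m')$. Replace each branch of each instruction by four transitions through three new states, in the order horizontal, vertical, horizontal, vertical:

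| Branch | First counter | Second counter |
|---|---|---|
| increment | $+,+,+,-$ | $+,+,-,+$ |
| decrement | $-,+,-,-$ | $+,-,-,-$ |
| test for zero | $+,+,-,-$ (fourth guarded) | $+,+,-,-$ (first guarded) |

Give the original states the *parity* $\pi(q)=(0,0)$, and the three new states the parities $(1,0),(1,1),(0,1)$, in this order.

Let $\Delta$ be the set of transitions, and let $\mathcal R$ be the set of configurations reachable from the initial configuration $(q_0,0,0)$. Every $(q,i,j)\in\mathcal R$ satisfies $(i,j)\equiv\pi(q)\pmod 2$. The machine accepts iff $(q_{\mathrm{acc}},0,0)\in\mathcal R$. If it halts, then $\mathcal R$ is finite, because a branch that $M$ does not take is blocked within its four transitions.

### 3.2. The Hypotheses

A *sort* is a variable $S$ whose domain equals its range. We identify it with this set. The following conditions are Hoare hypotheses over $\{;,-,\top\}$.

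| Condition | Hoare hypotheses |
|---|---|
| $S$ is a sort | $S\,\overline{S\top}=0$ and $\overline{\top S}\,S=0$ |
| $S\ne\emptyset$ | $\overline{\top S\top}=0$ |
| $S\subseteq S'$ | $S\,\overline{S'\top}=0$ |
| every point of $S$ has a $t$-successor | $S\,\overline{t\top}=0$ |
| every point of $S$ has a $t$-predecessor | $\overline{\top t}\,S=0$ |
| $S\times S\subseteq t$ | $S\,\bar t\,S=0$ |

To require the successor or predecessor to lie in a sort $S'$, replace $t$ by $tS'$ or $S't$, respectively.

We use variables $Z,N_k,Q_k,R_k,Q'_k,R'_k$ for $k\in\{0,1\}$, and $p_\delta$ for $\delta\in\Delta$. Put $P_\delta=p_\delta$ if $\delta$ is horizontal and $P_\delta=\overline{p_\delta}$ if it is vertical.

For $\delta\colon q\to q'$, let $k(\delta)$ be the parity of the smaller of the two values that the moving coordinate has before and after the step. It is determined by $\pi(q)$ and the sign. Let $S_\delta=Z$ if $\delta$ is guarded. Otherwise let $S_\delta=N_b$, where $b$ is the parity of the coordinate that does not move. For guarded transitions this parity is $0$.

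The set $\Gamma_M$ consists of the following hypotheses.

- **(H0)** $Z,N_0,N_1$ are sorts, and $\emptyset\ne Z\subseteq N_0$.
- **(H1)** Every point of $N_k$ has an $(R_k\dagger\overline{Q_k})$-predecessor in $N_k$.
- **(H2)** Every point of $N_k$ has an $\overline{R_kQ_k}$-successor in $N_{1-k}$.
- **(H3)** For horizontal $\delta$, every point of $S_\delta$ has a $(Q_{k(\delta)}\dagger\overline{P_\delta})$-predecessor.
- **(H1′)–(H3′)** The mirror images of (H1)–(H3), with $Q'_k,R'_k$ and the vertical transitions.
- **(H4)** $P_\delta+P_{\delta'}=\top$ whenever $\delta$ ends in the state where $\delta'$ starts.
- **(H5)** $Z\times Z\subseteq P_\delta$ whenever $\delta$ starts in $q_0$ or ends in $q_{\mathrm{acc}}$.

In (H4), one transition is horizontal and the other is vertical, so (H4) is an order hypothesis. All the others are Hoare hypotheses.

The relation $Q_k$ lets many transitions share one successor. By (H3), the relevant columns of all the $P_\delta$ are stored in rows of $Q_k$. By (H1) and (H2), no row of $Q_k$ contains both a point and its chosen successor.

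**Lemma 3.1.** If $M$ accepts, then $\Gamma_M$ has no model. If $M$ rejects, then $\Gamma_M$ has a finite model with at least two points.

*Proof.* **(Acceptance)** Suppose that $\Gamma_M$ has a model, and choose $x_0\in Z$. Given $x_i\in N_k$ with $k\equiv i$, (H1) and (H2) give $m\in N_k$ and $x_{i+1}\in N_{1-k}$ such that
$$Q_k^\smile[x_i]\subseteq R_k[m],\qquad R_k[m]\cap Q_k^\smile[x_{i+1}]=\emptyset.$$
So no row of $Q_k$ contains both $x_i$ and $x_{i+1}$. By (H3), for horizontal $\delta$ with $k(\delta)\equiv i$ and for $y\in S_\delta$,
$$(x_i,y)\text{ and }(x_{i+1},y)\text{ are not both in }P_\delta.\tag{2}$$
The mirror hypotheses give points $y_0,y_1,\ldots$ with the corresponding property for vertical transitions.

Consider a step $(q,i,j)\to(q',i',j')$ of an accepting run, made by a transition $\delta$. The point that represents the unchanged coordinate lies in $S_\delta$. If $(x_i,y_j)\in P_\delta$, then (2) or its mirror image gives $(x_{i'},y_{j'})\notin P_\delta$. By (H4), this pair lies in $P_{\delta'}$ for the next transition $\delta'$.

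By (H5), $(x_0,y_0)\in P_\delta$ for the first transition. By induction, $(x_0,y_0)\notin P_\delta$ for the last one. This contradicts (H5).

**(Rejection)** Choose an odd $n$ such that all coordinates in $\mathcal R$ are less than $n-1$. Take the universe $\{0,\ldots,n\}\times\Delta$, and call the first component of a point its *level*. Let $Z,N_0,N_1$ be the partial identities on the points of level zero, even level and odd level. Then (H0) holds.

Membership in $P_\delta$ will depend only on levels. For $\delta\colon q\to q'$, call $(i,j)$ *admissible* if the coordinate that $\delta$ does not move is the level of a point of $S_\delta$. Put $(i,j)$ *outside* $P_\delta$ iff it is admissible and one of the following holds:

- $(i,j)\equiv\pi(q)$ and $(q,i,j)\notin\mathcal R$;
- $(i,j)\equiv\pi(q')$ and $(q',i,j)\in\mathcal R$.

For (H4), let $\delta\colon q\to q'$ and $\delta'\colon q'\to q''$. The three states have distinct parities. A pair outside both $P_\delta$ and $P_{\delta'}$ would therefore have parity $\pi(q')$, and $(q',i,j)$ would be both in and outside $\mathcal R$. Hypothesis (H5) holds because $(q_0,0,0)\in\mathcal R$ and $(q_{\mathrm{acc}},0,0)\notin\mathcal R$.

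Define the row of $Q_k$ at $(j,\delta)$ to be the column of $P_\delta$ at level $j$, provided that $\delta$ is horizontal, $k(\delta)=k$ and $(j,\delta)\in S_\delta$. All other rows are empty. This gives (H3). Let $R_k=Q_k^\smile$. Then every point is its own witness in (H1).

For (H2), take a point of level $i\equiv k$. We claim that any point of level $i^+$ is a witness, where $i^+=i+1$ if $i<n$ and $i^+=n-1$ if $i=n$. Otherwise there are a horizontal $\delta\colon q\to q'$ with $k(\delta)=k$ and admissible pairs $(i,j),(i^+,j)\in P_\delta$.

One of these pairs has parity $\pi(q)$, so it is reachable in state $q$. The choice of $n$ then gives $i^+=i+1$. Since $k(\delta)\equiv i$, the transition $\delta$ leads to the other pair in state $q'$. That pair is therefore outside $P_\delta$, a contradiction.

The relations $Q'_k$ and $R'_k$ are defined symmetrically. ∎

## 4. Eliminating Order Hypotheses with One Variable

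If $a$ is total, then $\overline{a\bar t}\le at$ for every $t$. We use this inequality to eliminate order hypotheses by substitution. The substitution needs auxiliary points, which we hide by replacing composition with a sandwich product $s\,j\,t$.

**Lemma 4.1.** Let $\Gamma$ be a finite set of order hypotheses and Hoare hypotheses over $\{;,-,\top\}$. One can compute a $\{;,-,\top\}$-term $u$ in a single variable $a$ such that:

1. if $u\ne0$ in some valuation, then $\Gamma$ has a model;
2. if $\Gamma$ has a finite model with at least two points, then some finite valuation satisfies $u=\top$ and $(\bar a)^4=\top$.

*Proof.* Let $p_1,\ldots,p_n$, with $n\ge1$, include the variables of $\Gamma$. Let $\preceq$ be the preorder on indices generated by the order hypotheses. Define
$$F_{ik}(t)=\begin{cases}at&\text{if }k\preceq i,\\ \overline{a\bar t}&\text{otherwise.}\end{cases}$$
Put $j=a\dagger a$, and translate terms by
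$$p_i^\circ=F_{i1}(F_{i2}(\cdots F_{in}(a)\cdots)),\qquad \top^\circ=\top,\qquad (\bar t)^\circ=\overline{t^\circ},\qquad (st)^\circ=s^\circ j\,t^\circ.$$
Let $g$ be the composition of $\top$ and the terms $\overline{\top h\top}$ for all Hoare hypotheses $h=0$ in $\Gamma$. Its value is $\top$ if they all hold, and $0$ otherwise. Set
$$u=\overline{\top\,\overline{a\top}}\;\,j\,g^\circ j\,\top.$$
The first factor is $\top$ if $a$ is total, and $0$ otherwise.

**(For 1)** Suppose $u\ne0$. Then $a$ is total and $jg^\circ j\ne0$. We define a valuation whose points are the pairs in $j$. For such pairs $\xi=(c,r)$ and $\xi'=(c',r')$, put $(\xi,\xi')$ in $p_i$ iff $(r,c')\in p_i^\circ$. Induction on $t$ gives
$$(\xi,\xi')\in t\iff(r,c')\in t^\circ.\tag{3}$$
In the composition step, an intermediate point on the left is exactly a $j$-edge on the right.

By (3), $g\neq0$ in the new valuation, so the Hoare hypotheses hold. Each $F_{ik}$ is monotone. If $i\preceq i'$, then totality of $a$ gives $F_{ik}(t)\le F_{i'k}(t)$ for all $k$ and $t$. Hence $p_i^\circ\le p_{i'}^\circ$, and the order hypotheses hold as well.

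**(For 2)** Take a finite model of $\Gamma$ on $A$, with $|A|\ge2$. The new points are the pairs $(x,\beta)$, where $x\in A$ and $\beta$ is a binary word of length at most $n$, together with two further copies $y',y''$ of every $y\in A$. The $a$-edges are:

- from $(x,\beta)$ to $(x,\beta0)$ and $(x,\beta1)$, if $|\beta|<n$;
- from $(x,\beta)$ to itself, if $|\beta|=n$;
- from $(x,\beta)$ to $y'$, if $|\beta|=n$ and $(x,y)\in p_k$ for some $k$ with $\beta_k=1$;
- from $y'$ to every point except $y''$;
- from $y''$ to $(y,\varepsilon)$.

This relation is total. The row $j[w]$ is the set of common successors of all non-successors of $w$. For $w=y'$ it is $\{(y,\varepsilon)\}$. For any other kind of point $w$ it is empty: all the points $y''$ are non-successors of $w$, and they have no common successor. Thus
$$j=\{(y',(y,\varepsilon))\mid y\in A\}.$$
No $j$-edge touches a point $y''$, so $(\bar a)^4=\bar j\,\bar j=\top$.

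Evaluating $p_i^\circ$ at $((x,\varepsilon),y')$ quantifies the bits $\beta_1,\ldots,\beta_n$ in turn. The bit $\beta_k$ is quantified existentially if $k\preceq i$, and universally otherwise. The final condition is monotone in the bits, so we may set the existential bits to $1$ and the universal bits to $0$. Therefore
$$((x,\varepsilon),y')\in p_i^\circ\iff (x,y)\in\bigcup_{k\preceq i}p_k=p_i.$$
So the valuation constructed in part 1 is isomorphic to the given model. By (3), $jg^\circ j\ne0$, and hence $u=\top$. ∎

## 5. Undecidability for Composition and Complement

It remains to remove $\top$. We first show that, under finitely many totality and surjectivity conditions, parity valuations are the only obstacle to defining it. We then make the failure of one inequation impose these conditions and exclude parity valuations.

### 5.1. Recovering the Universal Relation

For relations $a,e$ on $A$, let $L=\{a,\bar a,e,\bar e\}$ and $W=L\cup\{bc,\overline{bc}\mid b,c\in L\}$.

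**Lemma 5.1.** Suppose that

1. $e\dagger e$ and $\overline{e\,\bar e\,e}$ are total;
2. $e\dagger\bar b$ is surjective for every $b\in L$;
3. $\overline{re}\dagger e$ is total for every $r\in W$.

Then $eee=\top$, or $a$ and $e$ form a parity valuation.

*Proof.* Condition 2 says that every column of a member of $L$ is contained in a row of $e$. Condition 3 says that every row of $re$ is contained in a column of $e$. By condition 1, every row of $\bar e$ is contained in a column of $e$, and hence in a row of $e$. So for every $x$ there is $x'$ with
$$e[x]\cup e[x']=A.\tag{4}$$

**(Case 1: some $re$ with $r\in W$ has a full row)** Then $e$ has a full column, say at $y_0$, and therefore a full row, say at $x_0$. If $(y_0,x_0)\in\bar e$, then $e\bar ee=\top$, contrary to condition 1. So $(y_0,x_0)\in e$, and $eee=\top$.

**(Case 2: otherwise)** By (4), no row of a member of $W$ contains both $x$ and $x'$. Since $W$ is closed under complement, every such row contains exactly one of them. These rows are therefore neither empty nor full.

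Moreover, none of these rows is properly contained in another. Indeed, if $U\subsetneq U'$ and $x\in U'\setminus U$, then $x'\in U$, and $U'$ contains both points.

Let $b,c\in L$ and $z\in b[w]$. Then $c[z]\subseteq(bc)[w]$, so these two rows are equal. Thus:

$$\text{all points in a row of $b$ have the same $c$-row.}\tag{5}$$

Fix $w$, and let $E$ be the equivalence relation with classes $e[w]$ and $\bar e[w]$. By (5), equivalent points have the same row in each member of $L$. The two classes have different $e$-rows, because $e[x]\ne e[x']$ in (4).

By (5) again, each row of $b\in L$ lies within one class. The same holds for its complement, so the row is a class. If the two classes had the same $b$-row, then $b$ would have a full column and $e$ a full row, which is impossible. Hence $b\in\{E,\bar E\}$. ∎

### 5.2. Combining Conditions

**Lemma 5.2.** Let $e$ be a $\{;,-\}$-term. Let $\Theta$ be a finite set of conditions "$c$ is total" or "$c$ is surjective" on $\{;,-\}$-terms. One can compute $\{;,-\}$-terms $T,S$, without new variables, such that in every valuation:

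1. if $T$ is total and $S$ is surjective, then $\Theta$ holds;
2. if $\Theta$ holds and $e=\top$, then $T=S=\top$.

*Proof.* For empty $\Theta$, take $T=S=e$. To add the condition that $c$ is total, put
$$T'=c\,(\bar S\dagger T),\qquad S'=\overline{c\,\bar S}.$$

**(For 1)** Suppose that $T'$ is total and $S'$ is surjective. Then $c$ is total. Given $z$, choose $x$ with $(x,z)\in S'$. Choose $w,y$ with $(x,w)\in c$ and $(w,y)\in\bar S\dagger T$. The choice of $x$ gives $(w,z)\in S$, and consequently $(z,y)\in T$. As $z$ was arbitrary, $S$ is surjective and $T$ is total. The induction hypothesis gives the other conditions.

**(For 2)** If $T=S=\top$ and $c$ is total, then $T'=c\top=\top$ and $S'=\overline{c\,0}=\top$.

A surjectivity condition is added by the mirror image of this step. ∎

### 5.3. The Main Theorem

**Theorem 5.3.** The inclusion problem for $\{;,-\}$-terms in one variable is $\Sigma^0_1$-complete on $\mathsf{REL}$ and $\Pi^0_1$-complete on $\mathsf{REL}^{\mathrm{fin}}$. No decidable set contains all valid inequations of this form and excludes all those that fail in a finite valuation.

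*Proof.* **(Upper bounds)** An inequation translates into a first-order sentence.

**(Hardness)** Given $M$, let $u$ be the term that Lemma 4.1 provides for $\Gamma_M$. Put $e=(\bar a)^4$, and let $u'$ be $u$ with every $\top$ replaced by $eee$. Let $\Theta$ consist of the conditions of Lemma 5.1 and the condition that $u'$ is total. Take $T,S$ from Lemma 5.2, and put
$$s_1=(e\dagger T)\,(S\dagger e),\qquad s_2=(\bar e\dagger T)\,(e\dagger e)\,(S\dagger\bar e).$$
The inequation for $M$ is $s_1\le\overline{s_2}$. It contains only $a$, composition and complement.

Suppose that it fails, so that some $(x,y)$ lies in both $s_1$ and $s_2$. Then there are $m,m'$ with $(x,m)\in e\dagger T$ and $(x,m')\in\bar e\dagger T$. Every $z\notin e[x]$ satisfies $(z,m)\in T$, and every $z\in e[x]$ satisfies $(z,m')\in T$. So $T$ is total. In the same way, the last factors show that $S$ is surjective. Hence $\Theta$ holds.

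In a parity valuation, (1) gives $s_1=T\oplus S$ and $s_2=T\oplus S\oplus1$, so $s_1$ and $s_2$ are disjoint. Our valuation is therefore not a parity valuation, and Lemma 5.1 gives $eee=\top$. Thus $u=u'\ne0$. By Lemmas 4.1 and 3.1, $M$ does not accept. We have shown that *if $M$ accepts, the inequation is valid*.

Now suppose that $M$ rejects. The same two lemmas give a finite valuation with $e=u=\top$. Every term mentioned in $\Theta$ is then $\top$. So $T=S=\top$ and $s_1=s_2=\top$. Thus *if $M$ rejects, the inequation fails in a finite valuation*.

All three assertions follow from Proposition 2.1. ∎

In particular, some inequation in one variable over $\{;,-\}$ holds on all finite sets and fails on an infinite one.

## 6. The Equational Theory of Composition and Complement

Using double complement, we write each $\{;,-\}$-term as a binary tree whose inner nodes are $;$ or $\dagger$ and whose leaves are *literals* $x$ or $\bar x$. Reading the tree from left to right gives its *trace*
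$$\ell_1\circ_1\ell_2\circ_2\cdots\circ_{n-1}\ell_n.$$
We call the occurrence of $\circ_m$ *node $m$*. We show that finite valuations determine first the trace and then the bracketing.

### 6.1. Layered Valuations

Given nonempty sets $L_0,L_1,\ldots$ and relations $R_m\subseteq L_{m-1}\times L_m$, a subterm with leaves $\ell_i,\ldots,\ell_j$ has a *layered value* in $L_{i-1}\times L_j$. It is obtained by reading leaf $m$ as $R_m$ and letting the quantifier at node $m$ range over $L_m$.

Suppose that the layers are disjoint subsets of the universe of a valuation. We say that the valuation *realizes $R_m$* if $\ell_m$ agrees with $R_m$ on $L_{m-1}\times L_m$ and, for $x\in L_{m-1}$ and $y\notin L_m$,
$$(x,y)\in\ell_m\iff\circ_m\text{ is }\dagger.$$
The requirements for different $m$ concern different rows. They can therefore be met simultaneously, even if variables repeat.

**Lemma 6.1.** Suppose that a valuation realizes $R_1,\ldots,R_{k-1}$, and that no subterm within the first $k-1$ leaves has a constant row in its layered value. Let $t'\circ_m t''$ be a subterm with $m<k$ and first leaf $\ell_i$. Its rows at points of $L_{i-1}$ can be computed by restricting the quantifier at node $m$ to $L_m$ and using the layered value of $t'$.

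*Proof.* We show by induction that a subterm $t'$ with leaves $\ell_i,\ldots,\ell_m$, where $m<k$, has two properties:

- on $L_{i-1}\times L_m$ it equals its layered value;
- for $x\in L_{i-1}$ and $y\notin L_m$, it contains $(x,y)$ iff $\circ_m$ is $\dagger$.

If $t'$ has these properties, points outside $L_m$ do not affect the quantifier in $t'\circ_mt''$. This gives both the lemma and the first property in the induction step.

For the second property, let $y$ be outside the last layer of $t''$. The truth value of $(z,y)\in t''$ is the same for all $z\in L_m$. Since the layered row of $t'$ at $x$ is not constant, $(x,y)\in t'\circ_mt''$ has that truth value too. ∎

### 6.2. Separating Terms

**Lemma 6.2.** Two trees with different traces differ in some finite valuation.

*Proof.* Let $k$ be largest such that both traces begin with the same word $\ell_1\circ_1\cdots\ell_{k-1}\circ_{k-1}$. Take disjoint two-point layers $L_0,\ldots,L_{k-1}$ and four further points $o_{bc}$, for $b,c\in\{0,1\}$. Realize bijections $R_1,\ldots,R_{k-1}$. Bijections between two-point sets are closed under $;$ and $\dagger$, so Lemma 6.1 applies.

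Give every variable a full row at $o_{b1}$ and an empty row at $o_{b0}$. If $t''$ has both a full and an empty row, then a constant row of $t'$ is also the row of $t'\circ t''$ at that point, for either operation. By induction, every tree has the same row as its first literal at each $o_{bc}$. So every tree has a full and an empty row within each pair $\{o_{b0},o_{b1}\}$.

Suppose that the $k$-th literal of a tree has the same row $U$ at both points of $L_{k-1}$. Climb from that leaf to the root, recording the row of the current subterm on its first layer. A step from a right child preserves this row, by Lemma 6.1. A step from a left child preserves it if it is constant. The first step from a left child, if there is one, occurs at node $k$.

**(The $k$-th literals differ)** Give one full rows and the other empty rows on $L_{k-1}$. Then one tree has full rows on $L_0$, and the other has empty rows.

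**(They agree)** Take $U=\{o_{10},o_{11}\}$. The right operand at node $k$ has a full row at a point in $U$ and an empty row at a point outside $U$. So the row of the whole tree on $L_0$ is full if $\circ_k$ is $;$, empty if $\circ_k$ is $\dagger$, and $U$ if the trace ends at $\ell_k$. By the choice of $k$, the two trees fall under different alternatives. ∎

Two trees with the same trace *cross* if there are a $;$-node $i$ and a $\dagger$-node $j$ such that $i$ is an ancestor of $j$ in one tree and $j$ is an ancestor of $i$ in the other.

**Lemma 6.3.** Two trees that cross differ in some finite valuation.

*Proof.* By mirror symmetry, assume $i<j$.

**(Separating the layered values)** Let $K_m=\{0,1\}$ for $i\le m\le j$, and let all other layers $K_m$ be singletons. For $i<m\le j$, let $R_m$ be the identity. Call the full relation *neutral* for $;$ and the empty relation neutral for $\dagger$. Let $R_m$ be neutral for $\circ_m$ if $m\le i$, and neutral for $\circ_{m-1}$ if $m>j$.

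By induction, the left operand of each node $m<i$ is neutral and can be dropped. The same holds for the right operand of each node $m>j$. The remaining tree has nodes $i,\ldots,j$. Its first leaf is full, its last leaf is empty, and its other leaves are bijections.

Every proper subterm containing the first leaf is full, and every proper subterm containing the last leaf is empty. So the value is empty if the root is $i$, and full if the root is $j$. These are our two trees.

**(Removing constant rows)** Enlarge each $K_m$ to $L_m$ by two points of *height* $-1$ and two of height $1$. The old points have height $0$. An *extension* of a relation between old layers is a relation that:

- contains every pair whose height increases, and no pair whose height decreases;
- is the given relation at height $0$;
- is a bijection at each of the heights $-1$ and $1$.

A composition of extensions is an extension of the composition. For endpoints of equal height, the intermediate point must have that height. For decreasing height there is no intermediate point. For increasing height, one endpoint has nonzero height, and the bijection at that height supplies an intermediate point.

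The same holds for $\dagger$, because the complement of an extension is an extension of the complement with the heights reversed. No extension has a constant row.

Extend every $R_m$, and take the disjoint union of the layers as the universe. Realize the extended $R_1,\ldots,R_{n-1}$, and let $\ell_n$ agree with the extended $R_n$ on $L_{n-1}\times L_n$. By Lemma 6.1, both trees have their layered values on $L_0\times L_n$. These differ at height $0$. ∎

**Theorem 6.4.** For $\{;,-\}$-terms $s,t$, the following are equivalent:

1. $s=t$ holds in $\mathsf{REL}$;
2. $s=t$ holds in $\mathsf{REL}^{\mathrm{fin}}$;
3. $s=t$ follows from $(xy)z=x(yz)$ and $\overline{\overline{x}}=x$.

This equational theory is decidable in polynomial time.

*Proof.* Only the implication from 2 to 3 needs an argument. By Lemmas 6.2 and 6.3, the trees have the same trace and do not cross. The two laws imply that $\dagger$ is associative. We use induction on the number of leaves, the case of one leaf being trivial.

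Let $k$ be the root of $t$. Since the trees do not cross, all ancestors of $k$ in $s$ carry the same operation as $k$. We can therefore rotate $k$ to the root of $s$ by associativity. These rotations preserve the ancestor relation among the nodes on each side of $k$. So the two left subtrees do not cross, and neither do the two right subtrees. The induction hypothesis applies to both pairs.

To decide an equation, push complements to the variables, flatten repeated operations, and compare the results. ∎

## 7. Classification of the Inclusion Problem

**Theorem 7.1.** Let $X\subseteq\mathcal O$ contain composition. The inclusion problem for $X$ on $\mathsf{REL}$ is undecidable iff

- $X$ contains complement, or
- $X$ meets each of $\{\cap,\circlearrowleft\}$, $\{\bar I,\bar x\}$ and $\{*,\mathsf a\}$.

An undecidable case is $\Sigma^0_1$-complete if $*\notin X$. If $*\in X$, it is $\Pi^1_1$-complete when $X$ meets $\{-,\mathsf a\}$, and $\Pi^0_1$-complete otherwise.

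The upper bounds are known. Terms without $*$ translate into first-order logic. Inclusion for terms without $-$ and $\mathsf a$ is in $\Pi^0_1$ [17, Section 2.2]. Arbitrary terms translate into transitive closure logic, whose validity problem is in $\Pi^1_1$ [8].

Theorem 5.3 gives $\Sigma^0_1$-hardness whenever $X$ contains complement. The next three subsections prove the rest. The reductions must avoid union. We repeatedly use
$$(w\bar z)^{\circlearrowleft}=0\iff w\le z^\smile,\qquad (w\bar I)^{\circlearrowleft}=0\iff w\cap\bar I=0\iff w\le I.\tag{6}$$

### 7.1. Undecidable Fragments with Transitive Closure

**Lemma 7.2.** If $X$ contains $;$ and $*$ and meets both $\{\cap,\circlearrowleft\}$ and $\{\bar I,\bar x\}$, then its inclusion problem is $\Pi^0_1$-hard.

*Proof.* Post's correspondence problem [19] asks, for non-erasing morphisms $g_1,g_2\colon\Lambda^*\to\Sigma^*$, whether they agree on a nonempty word. It is $\Sigma^0_1$-complete.

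Use the letters of the disjoint alphabets $\Lambda,\Sigma$ and the symbols $\triangleright,\#,\triangleleft,q_1,q_2$ as variables. Let $t=\triangleright\,\Lambda^*\,\#\,\Sigma^*\,\triangleleft$, where an alphabet denotes the sum of its letters. For $k=1,2$ and $\lambda\in\Lambda$, impose:

- **(P1)** $w\le q_k$, for $w=\#$ and for $w=\lambda\,q_k\,g_k(\lambda)$.
- **(P2)** $\triangleright\#=0$, and $\triangleright q_kb=0$ for $b\in\Sigma$.
- **(P3)** $\lambda q_kvb=0$ whenever $v$ is a proper prefix of $g_k(\lambda)$, $b\in\Sigma\cup\{\triangleleft\}$, and $vb$ is not a prefix of $g_k(\lambda)$.

Suppose that $t\ne0$ in a model. Take a path labelled $\triangleright\lambda_n\cdots\lambda_1\#b_1\cdots b_m\triangleleft$, with inner points $x_n,\ldots,x_0,y_0,\ldots,y_m$. By induction on $i$, (P1) and (P3) show that $g_k(\lambda_1\cdots\lambda_i)$ is a prefix $b_1\cdots b_l$ and that $(x_i,y_l)\in q_k$. By (P2), $n\ge1$, and $l=m$ when $i=n$. So the instance has a solution.

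Conversely, a solution gives a model on a simple path, in which $q_k$ consists of exactly these pairs. In this model $t\not\le I$, and each $q_k$ is a partial injection.

We next turn (P1) into Hoare hypotheses.

**(Case $\bar x\in X$)** Use $w\cap\overline{q_k}=0$. If only the loop is available, use $(w\,\overline{z_k})^{\circlearrowleft}=0$ and $(z_k\,\overline{q_k})^{\circlearrowleft}=0$, with a new variable $z_k$ standing for $q_k^\smile$.

**(Case $\bar I\in X$)** Substitute $r_ks'_k$ for $q_k$, and replace (P1) by
$$r_kr'_k\le I,\qquad s_ks'_k\le I,\qquad r'_k\,w\,s_k\le I.$$
These are Hoare hypotheses by (6). With $K=r_1r'_1s_1s'_1r_2r'_2s_2s'_2$, replace $t$ by $\triangleright K(\Lambda K)^*\#K(\Sigma K)^*\triangleleft$.

Every inner point of the path now carries $r_kr'_k$-loops and $s_ks'_k$-loops. For two such points, $(x,y)\in w$ implies $(x,y)\in r_kr'_kws_ks'_k\le r_ks'_k$. So the preceding induction still applies.

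In the converse direction, take injections $r_k,s_k$ from the path into new points, with $r_k(x)=s_k(y)$ iff $(x,y)\in q_k$. Let $r'_k,s'_k$ be their converses. They satisfy the new hypotheses.

**(Elimination)** We have $\top=\bar I^{\,*}=y^*\bar y^*$. Sums under a star can be removed by $(t_1+\cdots+t_n)^*=(t_1^*\cdots t_n^*)^*$. Let $G$ be the composition of the terms $(\top h\top)^*$ for all our Hoare hypotheses $h=0$. It equals $I$ if they all hold, and $\top$ otherwise. Thus $t\le G$ is valid iff the instance has no solution. ∎

### 7.2. Undecidable Fragments with Antidomain or Complement

A *domino system* $(C,H,V)$ consists of finitely many colours and the permitted horizontal and vertical pairs. Whether it tiles $\mathbb N^2$ is $\Pi^0_1$-complete [2]. Whether it does so with a given colour $c_0$ occurring infinitely often in the bottom row is $\Sigma^1_1$-complete [9].

**Lemma 7.3.** If $X$ contains $;$ and $\mathsf a$ and meets both $\{\cap,\circlearrowleft\}$ and $\{\bar I,\bar x\}$, then its inclusion problem is $\Sigma^0_1$-hard. If also $*\in X$, it is $\Pi^1_1$-hard.

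*Proof.* We have $0=y^{\mathsf a}y$ and $I=0^{\mathsf a}$, so the loop is available. Define $\mathrm{emp}(h)$ as $h^{\mathsf a}(\bar Ih)^{\mathsf a}$ or as $(yh)^{\mathsf a}(\bar yh)^{\mathsf a}$. It is $I$ if $h=0$, and $0$ otherwise. Hence finitely many Hoare hypotheses have no model iff the composition of their terms $\mathrm{emp}(h)$ is always $\le0$.

Use variables $\mathsf E,\mathsf N,\mathsf W,\mathsf S$ and $c\in C$. A point *has colour $c$* if it is in the domain of $c$. Impose:

- $\mathsf E^{\mathsf a}=0$, $\mathsf N^{\mathsf a}=0$, and that the composition of all the $c^{\mathsf a}$ is $0$;
- $c^{\mathsf{aa}}\mathsf Ec'=0$ for $(c,c')\notin H$, and $c^{\mathsf{aa}}\mathsf Nc'=0$ for $(c,c')\notin V$;
- for each $(w,z)\in\{(\mathsf N,\mathsf S),(\mathsf{SEN},\mathsf W),(\mathsf W,\mathsf E)\}$, either $(w\bar z)^{\circlearrowleft}=0$, or both $wz^{\mathsf a}=0$ and $(wz\bar I)^{\circlearrowleft}=0$, according to the operators in $X$.

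Both versions of the last item imply $w\le z^\smile$. A tiling gives a model on $\mathbb N^2$ with the four usual moves.

Conversely, in a model choose an infinite $\mathsf E$-path $(x_{i,0})_i$ and infinite $\mathsf N$-paths $(x_{i,j})_j$. If $(x_{i,j},x_{i+1,j})\in\mathsf E$, then $(x_{i,j+1},x_{i+1,j+1})\in\mathsf{SEN}\le\mathsf E$. Choosing a colour of each $x_{i,j}$ therefore gives a tiling.

If $*\in X$, add $\mathrm{emp}(p)=0$, $p^{\mathsf{aa}}c_0^{\mathsf a}=0$ and $p^{\mathsf{aa}}(\mathsf{EE}^*p)^{\mathsf a}=0$ for a new variable $p$. The bottom path can then be chosen through infinitely many positions of colour $c_0$. Conversely, in a recurring tiling let $p$ be the partial identity on those positions. ∎

**Lemma 7.4.** The inclusion problem for $\{;,-,*\}$ is $\Pi^1_1$-hard.

*Proof.* The constants $\top=y^*\bar y^*$, $0$, $I=0^*$ and $\bar I$ are definable. Hoare hypotheses can be combined as in Lemma 4.1. So it suffices to rewrite the hypotheses for a recurring tiling, preserving unsatisfiability and the existence of an infinite model.

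Write loops and antidomains using $\cap$. Name each intersection $t_1\cap t_2$ by a new variable $z$, subject to the *clauses*
$$\bar z+t_1=\top,\qquad \bar z+t_2=\top,\qquad z+\overline{t_1}+\overline{t_2}=\top.$$
It remains to eliminate clauses. Take new variables $f,g,U,U'$. Require that $f$ is functional and surjective, that $g$ is injective and total, and that
$$gf=0,\qquad \overline{\top U}\,f=0,\qquad g\,\overline{U'\top}=0.$$
All these are Hoare hypotheses: $f$ is functional iff $\overline{f\bar I}$ is total, and injectivity is the mirror image. The last two equations say that the range of $U$ contains the domain of $f$, and the domain of $U'$ contains the range of $g$.

For a clause $t_1+\cdots+t_n=\top$, the equation $gf=0$ gives
$$D:=(ft_1g)^*\cdots(ft_ng)^*=I+f(t_1+\cdots+t_n)g.$$
Replace the clause by $U\bar DU'=0$.

This implies the clause. Given $x,y$, choose $(x',x)\in f$ and $(y,y')\in g$. Then $(x',y')\in D$, and $x'\ne y'$ because $gf=0$. Functionality and injectivity give $(x,y)\in t_i$ for some $i$.

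Conversely, split an infinite universe $A$ into two parts with bijections $f\colon A_1\to A$ and $g\colon A\to A_2$. Let $U,U'$ be the identities on $A_1,A_2$. Every clause that holds then yields its replacement. ∎

### 7.3. Decidable Fragments

Suppose that $X$ does not contain complement and misses one of the three sets in Theorem 7.1. Regard terms as programs of propositional dynamic logic (PDL), with $t^{\mathsf d}$ and $t^{\mathsf a}$ as tests for $\langle t\rangle\mathrm{true}$ and its negation. Then $s\le t$ fails in some valuation iff $\varphi=\langle s\rangle p\wedge\neg\langle t\rangle p$ is satisfiable, where $p$ is a new proposition.

**(No $*$ or $\mathsf a$)** The problem is in coNP [16].

**(No $\bar I$ or $\bar x$)** Replace $\top$ by $(\sum_b(b+b^\smile))^*$, where $b$ ranges over the variables present and one new variable. This preserves satisfiability: make the new variable full in one direction, and restrict to a connected component in the other. Satisfiability for PDL with intersection and converse is decidable [6].

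**(No $\cap$ or $\circlearrowleft$)** Decidability is known for PDL with negated atomic programs [12], and for the present terms without domain and antidomain [16]. We bound the model size by filtration [4], using the *kings* of two-variable logic [7].

Push converse inward and write $\top=I+\bar I$. The atomic programs are then $b,\bar b,b^\smile,\bar b^\smile$ and $\bar I$. Fix a model of $\varphi$. The *type* of a point is the set of formulas from the Fischer–Ladner closure $\Phi$ of $\varphi$ that hold there. A *king* is the only point of its type. The *profile* of a point records its type and its edges to and from every king. The number of profiles is computably bounded.

Take one copy of each king's profile and two copies, numbered $0$ and $1$, of every other profile that occurs. Consider two profiles and a variable $b$. If all pairs of points with these profiles agree on $b$, give all pairs of copies that value. Otherwise neither profile belongs to a king, and we join two copies by $b$ iff their numbers agree.

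For every atomic program $\alpha$, the following hold.

1. If $(x,y)\in\alpha$, then each copy of the profile of $x$ has an $\alpha$-edge to a copy of the profile of $y$.
2. If two copies are joined by $\alpha$, then some two original points with their types are joined by $\alpha$.

For $\bar I$, this uses that a profile has two copies exactly when its type has at least two points.

The simultaneous induction of [4] now applies. Property 1 lifts to all subprograms, and so preserves true diamond formulas. Property 2 lifts to the statement that, for $\langle\alpha\rangle\psi\in\Phi$, an $\alpha$-path to a copy whose type contains $\psi$ starts at a copy whose type contains $\langle\alpha\rangle\psi$. Thus every copy satisfies exactly the formulas of $\Phi$ in its type. So $\varphi$ has a model of computably bounded size.

This proves Theorem 7.1. ∎

### 7.4. On Two Questions about Star-Free Right-Hand Sides

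The following answers Open Question 1 of [17].

**Corollary 7.5.** The inclusion problem $t\le s$ on $\mathsf{REL}$, where $t$ is a $\{;,+,*\}$-term and $s$ is a $\{;,+,\circlearrowleft,\bar I\}$-term, is $\Pi^0_1$-complete.

*Proof.* Take $t$ and the Hoare hypotheses from the case $\{\circlearrowleft,\bar I\}$ of Lemma 7.2. Let $s=\sum_h(h+\bar Ih+h\bar I+\bar Ih\bar I)$, which equals $\sum_h\top h\top$. Then $t\le s$ is valid iff the instance has no solution. The upper bound is that of Theorem 7.1. ∎

The open entries of [17, Table 2] are known there to be in ExpSpace. The next bound shows that they are complete for this class. Write $\mathrm{PCoR}$ for the signature $\{I,0,\top,;,+,\cap,\smile\}$.

**Proposition 7.6.** The inclusion problem $t\le s$ on $\mathsf{REL}$, where $t$ is a $(\mathrm{PCoR}\cup\{*\})$-term and $s$ is a $\mathrm{PCoR}$-term, is ExpSpace-hard.

*Proof.* Given a domino system, colours $c_0,c_1$, and $n$ in unary, it is ExpSpace-complete to decide whether some rectangle of width $2^n$ has a tiling whose first and last rows begin with $c_0$ and $c_1$, respectively (corridor tiling; see [3]).

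We represent each row by a binary tree with child relations $\mathsf L=d$ and $\mathsf R=dr$. Define
$$\begin{aligned}
T_0&=\textstyle\sum_{c\in C}c^{\circlearrowleft},& T_{k+1}&=(d\,(T_kr)^*e)^{\mathsf d},\\
Y_0&=\mathsf N,& Y_{k+1}&=\big((\mathsf L+\mathsf R)^\smile Y_k(\mathsf L+\mathsf R)\big)\cap\big(\mathsf L^\smile\top\mathsf L+\mathsf R^\smile\top\mathsf R\big),\\
D&=\textstyle\sum_{k<n}(\mathsf L\mathsf R^k)^\smile\mathsf R\mathsf L^k,& t&=\triangleright\,T_n(\mathsf NT_n)^*\,\triangleleft.
\end{aligned}$$
These terms have polynomial size. Let $s$ be the sum of $\top h\top$ over the following terms $h$:

- $de$ and $dre$;
- $c^{\circlearrowleft}D\,c'^{\circlearrowleft}$ for $(c,c')\notin H$, and $c^{\circlearrowleft}Y_n\,c'^{\circlearrowleft}$ for $(c,c')\notin V$;
- $\triangleright\mathsf L^nc^{\circlearrowleft}$ for $c\ne c_0$, and $\triangleleft^\smile\mathsf L^nc^{\circlearrowleft}$ for $c\ne c_1$.

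If $t\le s$ fails, all these terms are empty. A point satisfying $T_{k+1}$ then has an $\mathsf L$-child and an $\mathsf R$-child satisfying $T_k$. So $t$ supplies a sequence of full binary trees of depth $n$ with coloured leaves. Consecutive leaves of one tree are related by $D$. Leaves with the same address in consecutive trees are related by $Y_n$. Their colours form the required tiling.

Conversely, from a tiling build disjoint trees, and join their roots by a path labelled $\triangleright\mathsf N\cdots\mathsf N\triangleleft$. Give each inner node its own path labelled $d\,r\,r\,e$, whose second and third points are its children. Put the colours on the leaves as loops. Then $t\ne0$ and $s=0$. ∎

## 8. Conclusion and Future Directions

For composition and complement, equations and inequations lie on opposite sides of the decidability boundary. The table holds for every positive number of variables.

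| Problem for $\{;,-\}$ | On $\mathsf{REL}$ | On $\mathsf{REL}^{\mathrm{fin}}$ |
|---|---|---|
| $s=t$ (Theorem 6.4) | in P | in P |
| $s\le t$ (Theorem 5.3) | $\Sigma^0_1$-complete | $\Pi^0_1$-complete |

Our reduction uses an unbounded number of alternations between $;$ and $\dagger$, and we do not know whether a fixed number suffices. It is also natural to ask whether Theorem 5.3 holds for abstract relation algebras. Finally, Theorem 7.1 does not treat finite validity or signatures without composition.
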